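# The cycloid theorem for Laplacian spectra of digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the set of all eigenvalues of standardized Laplacian matrices of weighted digraphs. It consists of 0, 1 and the open region between two cycloid arches. The eigenvalue region of order $n$ is at Hausdorff distance of exact order $n^{-2}$ from this set. This answers a question of Chebotarev and proves the asymptotic form of the Agaev–Chebotarev conjecture of 2005. The same region contains the spectrum of every Laplacian whose jump rates are dominated by a probability measure. We also find the exact maximum imaginary part of an eigenvalue in every sufficiently large even order.

## 1. Introduction

The Laplacian (Kirchhoff) matrix of a digraph on $n\ge2$ vertices with weights $w_{jk}\ge0$ acts by
$$(Lx)_j=\sum_{k\ne j}w_{jk}(x_j-x_k).$$
Agaev and Chebotarev [1] studied $L$ through spanning forests. The polynomial $\det(I+\tau L)$ enumerates these forests, and the matrix of maximum out forests describes the eigenvalue $0$. In [2] they asked where the other eigenvalues can lie.

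Call $L$ *standardized* if $0\le w_{jk}\le 1/n$. Let $\Lambda_n$ be the set of all eigenvalues of standardized Laplacians of order $n$. For undirected graphs the eigenvalues fill $[0,1]$. For digraphs, $\Lambda_n$ is the Laplacian analogue of the Karpelevich region [6].

Two sets are central. The first is the polygon
$$S_n=\Big\{\frac1n\sum_{l=1}^{n-1}t_l\,(1-e^{-2\pi i l/n}) : 0\le t_l\le1\Big\},$$
whose points are eigenvalues of circulant standardized Laplacians. The second is the closed convex region $C$ bounded by the two cycloid arches
$$\frac1\pi\big(\beta-\sin\beta\cos\beta\pm i\sin^2\beta\big),\qquad 0\le\beta\le\pi .$$

### Previous results

* Agaev and Chebotarev [2] proved that $S_n\subseteq\Lambda_n$ and that $S_n\to C$. They conjectured that $\Lambda_n=S_n$.
* Their outer bound for $\Lambda_n$ combines two Geršgorin discs, two angles of Dmitriev and Dynkin [5], and Pick's inequality [9]
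$$|\operatorname{Im}\lambda|\le\frac1{2n}\cot\frac{\pi}{2n},\tag{1}$$
which is sharp for odd $n$. As $n\to\infty$, these bounds give only $|\lambda|\le1$, $|1-\lambda|\le1$ and $|\operatorname{Im}\lambda|\le1/\pi$.
* Chebotarev [3] recently disproved the conjecture for every $n\ge5$. It holds for $n\le3$ by [2]. As reported in [3], Liu [7] and Marshall [8] gave computer-assisted proofs for $n=4$, and Liu showed that $\Lambda_n$ is not convex for $n\ge5$.

These results leave open how far $\Lambda_n$ can extend beyond the polygon. Chebotarev asks whether $\Lambda_n\to C$ ([3, Question 4] and [4, open problem 4]). No $o(1)$ bound on the distance between $\Lambda_n$ and $S_n$ was known. He also asks whether the horizontal edges of $S_n$, for even $n$, lie on the boundary of $\Lambda_n$ [3, Question 3].

### New results

Let $d_H$ denote Hausdorff distance, and put
$$\varepsilon_n=\frac1\pi-\frac1n\cot\frac\pi n=\frac{\pi}{3n^2}+O(n^{-4}).$$

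**Theorem 1 (cycloid theorem).** We have
$$\bigcup_{n\ge2}\Lambda_n=\operatorname{int}C\cup\{0,1\}.$$
For every $n\ge2$,
$$S_n\subseteq\Lambda_n\subseteq C\subseteq S_n+i[-\varepsilon_n,\varepsilon_n]
\qquad\text{and}\qquad \varepsilon_{2n}\le d_H(\Lambda_n,C)\le\varepsilon_n .$$

The inclusion in $C$ does not require a finite state space or equal bounds on the weights.

**Theorem 2.** Let $(\Omega,P)$ be a probability space and let $w:\Omega\times\Omega\to[0,1]$ be measurable. The spectrum of the operator
$$(Lf)(s)=\int w(s,t)\big(f(s)-f(t)\big)\,dP(t)$$
on $L^2(P)$ lies in $C$. If a nonreal point of $\partial C$ is in the spectrum, then it is an eigenvalue, and the values of each of its eigenfunctions are uniformly distributed on a circle centred at $0$.

This gives an inclusion region for arbitrary Laplacians and arbitrary stochastic matrices.

**Corollary 3.**

(a) Let $L$ be any Laplacian matrix and let $R=\sum_k\max_{j\ne k}w_{jk}$. Every eigenvalue $\lambda$ lies in $RC$. Equivalently, every zero $\tau$ of the forest polynomial $\det(I+\tau L)$ satisfies $-1/\tau\in RC$. In particular,
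$$|\operatorname{Im}\lambda|^3\le\frac{9}{4\pi}\,R\,(\operatorname{Re}\lambda)^2,$$
and the constant is best possible.

(b) Let $(m_{jk})$ be a real square matrix with all row sums equal to $r$. Put
$$\alpha_0=r-\sum_k\max_{j\ne k}m_{jk},\qquad \alpha_1=r-\sum_k\min_{j\ne k}m_{jk}.$$
Every eigenvalue other than $r$ lies in $\alpha_0+(\alpha_1-\alpha_0)C$.

Finally, we answer the question on horizontal edges for all but finitely many orders.

**Theorem 4.** For all sufficiently large even $n$,
$$\max_{\lambda\in\Lambda_n}|\operatorname{Im}\lambda|=\frac1n\cot\frac\pi n .$$
For these $n$, the horizontal edges of $S_n$ lie on $\partial\Lambda_n$, and $d_H(\Lambda_n,C)=\varepsilon_n$.

**Method.** Following Dmitriev and Dynkin [5], we view an eigenvector as a point set $X$ in the plane. We then intersect the discs of radius $r$ centred at the points of $X$, choosing $r$ so that the intersection has diameter exactly $r$. Its boundary supplies the multipliers with which we combine the eigenvalue equations. Two sharp integral inequalities complete the proof. Intersections of congruent discs are classical objects (see [10]), and we prove the facts about them that we need.

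## 2. A geometric formulation

For $z,w\in\mathbb C$ write $\langle z,w\rangle=\operatorname{Re}(\bar zw)$ and $z\wedge w=\operatorname{Im}(\bar zw)$. Let $t_+=\max(t,0)$, and let $D(z,r)$ be the closed disc with centre $z$ and radius $r$. The symbol $\oint$ denotes integration with respect to $\theta$ over $\mathbb R/2\pi\mathbb Z$.

The upper cycloid arch has outer normal $-\cos\beta+i\sin\beta$ at parameter $\beta$. Consequently
$$C=\{a+ib:\ |b|\sin\beta-a\cos\beta\le H(\beta)\ \text{ for }0<\beta<\pi\},
\qquad H(\beta)=\frac{\sin\beta-\beta\cos\beta}{\pi}.\tag{2}$$
A nonreal point of $\partial C$ gives equality for some $\beta\in(0,\pi)$. Note that $H>0$ on $(0,\pi]$ and that $H(\pi-\beta)=H(\beta)+\cos\beta$.

We use the following standard maximum principle twice.

**(MP)** Suppose $f'$ is Lipschitz and $f''+f\ge0$ almost everywhere on an interval of length less than $\pi$. If $f$ vanishes at both ends, then $f\le0$ on the interval.

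Let $\mu$ be a probability measure on $\mathbb C$ with compact support $X$. Call $\lambda\in\mathbb C$ *admissible for* $\mu$ if
$$-\langle u,\lambda x\rangle\le\int\langle u,y-x\rangle_+\,d\mu(y)\qquad\text{for all }x\in X,\ u\in\mathbb C.\tag{3}$$
For example, suppose $Lx=\lambda x$ with $L$ standardized. Then $-\lambda x_j=\sum_kw_{jk}(x_k-x_j)$, so $\lambda$ is admissible for $\frac1n\sum_k\delta_{x_k}$. This is the support-function form of the zonotope criterion in [3].

**Theorem 5.** If $X\ne\{0\}$ and $\lambda$ is admissible for $\mu$, then $\lambda\in C$. If moreover $\lambda\in\partial C\setminus\mathbb R$, then $\mu$ is the uniform measure on a circle centred at $0$.

If $X$ is a single nonzero point, (3) gives $\lambda=0$. In Sections 3–5 we therefore assume that $X$ has at least two points.

## 3. The auxiliary convex body

Let $D(z_*,r_0)$ be the unique smallest disc containing $X$. For $r\ge r_0$ put
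$$Y_r=\bigcap_{x\in X}D(x,r).$$
These compact convex sets increase with $r$ and depend continuously on $r$ in the Hausdorff metric. Right continuity follows from compactness. Left continuity follows from
$$(1-t)Y_r+tz_*\subseteq Y_{(1-t)r+tr_0}\qquad(0\le t\le 1).$$

We have $Y_{r_0}=\{z_*\}$ and $Y_r\supseteq D(z_*,r-r_0)$. Hence $\operatorname{diam}Y_r=r$ for some $r>r_0$. Condition (3) is invariant under dilations, so we may assume that this $r$ equals $2$. From now on,
$$Y=\bigcap_{x\in X}D(x,2),\qquad \operatorname{diam}Y=2,\qquad \Gamma=\bigcap_{c\in Y}D(c,2).$$
The compact convex set $\Gamma$ contains $X$ by definition. It contains $Y$ because $\operatorname{diam}Y=2$.

Let $q(\theta)=\max_{c\in Y}\langle e^{i\theta},c\rangle$ be the support function of $Y$.

**Lemma 6.** The maximum defining $q(\theta)$ is attained at a unique point $c(\theta)$. Put $x(\theta)=c(\theta)-2e^{i\theta}$. Then:

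1. $x(\theta)\in\Gamma$ for every $\theta$.
2. $q'$ exists and is Lipschitz, and $\rho:=q+q''$ satisfies $0\le\rho\le2$ almost everywhere.
3. $x(\theta)\in X$ for almost every $\theta$ with $\rho(\theta)>0$.

*Proof.* Let $\nu$ be an outer unit normal to $Y$ at $c\in\partial Y$. The set $Y$ is a sublevel set of the convex function $z\mapsto\max_{x\in X}|z-x|^2$, at a level strictly above its minimum. By the standard formulas for the normal cone of a sublevel set and the subdifferential of a maximum [11, Chapter D], the normal cone at $c$ is generated by the vectors $c-x$ with $x\in X$ and $|c-x|=2$.

Thus $\nu=\sum_lt_l\nu_l$ is a finite sum with $t_l\ge0$, $|\nu_l|=1$ and $c-2\nu_l\in X$. The triangle inequality gives $\sum_lt_l\ge1$.

For $z\in Y$, the inequality $|z-c+2\nu_l|\le2$ reads $|z-c|^2+4\langle\nu_l,z-c\rangle\le0$. Multiplying by $t_l$, summing, and using $\sum_lt_l\ge1$, we get
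$$|z-c|^2+4\langle\nu,z-c\rangle\le0\qquad(z\in Y).\tag{4}$$
This says that $Y\subseteq D(c-2\nu,2)$. It proves both the uniqueness of $c(\theta)$ and assertion 1.

Adding (4) for two boundary points $c_1,c_2$ with outer unit normals $\nu^{(1)},\nu^{(2)}$ gives
$$|c_1-c_2|^2\le2\langle\nu^{(1)}-\nu^{(2)},c_1-c_2\rangle .$$
Hence $c(\theta)$ is $2$-Lipschitz. For a strictly convex body, $q$ is differentiable and
$$c=(q+iq')e^{i\theta}.$$
So $q'$ is Lipschitz and $c'=i\rho e^{i\theta}$ almost everywhere. Thus $|\rho|\le2$, and $\rho\ge0$ by convexity. This proves assertion 2.

Since $c(\theta)\in\partial Y$, some $x\in X$ satisfies $|c(\theta)-x|=2$. If $x(\theta)\notin X$, then $(c(\theta)-x)/2$ is an outer unit normal at $c(\theta)$ different from $e^{i\theta}$. The function $c$ is then constant on a nontrivial interval with endpoint $\theta$. So $\rho(\theta)=0$ whenever $c'(\theta)$ exists. This proves assertion 3. ∎

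For $y\in\Gamma$ define
$$h_y(\theta)=2-q(\theta)+\langle e^{i\theta},y\rangle .$$
Since $Y\subseteq D(y,2)$, we have $h_y\ge0$. Direct calculation gives
$$y-x(\theta)=\big(h_y+ih_y'\big)e^{i\theta},\qquad h_y+h_y''=2-\rho\ge0 .\tag{5}$$

**Lemma 7.** Let $y\in\partial\Gamma$ and $0<t<2$. Modulo $2\pi$, the equation $h_y(\theta)=t$ has at most one solution with $h_y'>0$ and at most one with $h_y'<0$.

*Proof.* Write $h=h_y$. Since $y\in\partial\Gamma$, there is $c_0\in Y$ with $|y-c_0|=2$.

First, $h$ has no critical value in $(0,2)$. Indeed, suppose $h'(\theta)=0$ and $0<h(\theta)<2$. By (5), $y$ lies strictly between $x(\theta)$ and $c(\theta)$. Both points belong to $\Gamma\subseteq D(c_0,2)$. Strict convexity of the disc gives $|y-c_0|<2$, a contradiction.

Second, the zero set of $h$ is connected. Every width of $Y$ is at most $2$, so $h(\theta)+h(\theta+\pi)\ge2$. Hence two zeros are never antipodal. By (5), (MP) and $h\ge0$, the function $h$ vanishes on the shorter arc between any two zeros.

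Each component of $\{h<t\}$ contains a local minimum of $h$, which must be a zero by the first observation. By the second, $\{h<t\}$ is a single open arc. Since $t$ is not a critical value, the solutions of $h=t$ are the two endpoints of this arc, and $h'$ has opposite signs at them. ∎

## 4. Two integral inequalities

Put
$$M=\oint(2-q)\rho .$$
We have $\oint e^{i\theta}\rho=-i\oint c'=0$ and $\oint q'\rho=\oint q'(q+q'')=0$. Therefore, for every $y\in\Gamma$,
$$\oint h_y\,\rho=M,\qquad\oint h_y'\,\rho=0,\qquad\oint e^{-i\theta}x(\theta)\,\rho=-M.\tag{6}$$

The first inequality follows from Wirtinger's inequality, as in classical proofs of isoperimetric inequalities of Bonnesen type.

**Lemma 8.** We have $M\ge2\pi$. Equality implies that $Y$ is a disc of radius $1$.

*Proof.* By (6), $M$ is unchanged when $Y$ is translated. Translate $Y$ so that the midpoint of a diameter is $0$, and let $\theta_0$ be the direction of that diameter. Then $v=q-1$ vanishes at $\theta_0$ and at $\theta_0+\pi$. Integration by parts gives
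$$M=\oint(1-v)(1+v+v'')=2\pi+\oint(v'^2-v^2).$$
Wirtinger's inequality on each of the two intervals of length $\pi$ shows that the last integral is nonnegative.

If it is zero, then $v$ is a multiple of $\sin(\theta-\theta_0)$ on each interval. The two multiples agree because $v$ is $C^1$. Thus $q$ is the support function of a unit disc. ∎

The second inequality is the source of the cycloid.

**Lemma 9.** For $y\in\Gamma$, $0<\beta\le\pi/2$, and either choice of sign,
$$\oint\big(\pm h_y'\sin\beta-h_y\cos\beta\big)_+\,\rho\ \le\ 2\pi H(\beta).$$

*Proof.* The left side is convex in $y$, so we may assume $y\in\partial\Gamma$. Write $h=h_y$. We use only the inequality $h\ge0$, the identity $\rho=2-h-h''$, and Lemma 7. These are invariant under $\theta\mapsto-\theta$, so it suffices to treat the plus sign.

Put $\kappa=\cot\beta\ge0$ and $g=h'-\kappa h$. We must show that
$$I:=\oint g_+\,(2-h-h'')\le2-2\beta\cot\beta .$$
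The function $g$ is Lipschitz and periodic, so $\oint g_+g'=0$. Since $h''=g'+\kappa h'$,
$$I=\int_{\{h'>\kappa h\}}(h'-\kappa h)(2-h-\kappa h')\,d\theta .$$

On the domain of integration $h'>0$. The integrand can be positive there only if $2-h>\kappa h'\ge\kappa^2h$, which forces $h<2\sin^2\beta$.

For $0\le h\le2$, expanding both sides verifies the identity
$$(h'-\kappa h)(2-h-\kappa h')=h'\big(\sqrt{2-h}-\kappa\sqrt h\big)^2-\kappa\big(h'-\sqrt{h(2-h)}\big)^2 .$$
Drop the last term and change variables to $t=h(\theta)$. By Lemma 7, each level is counted at most once, so
$$I\le\int_{\{h'>0,\ h<2\sin^2\beta\}}\big(\sqrt{2-h}-\kappa\sqrt h\big)^2h'\,d\theta
\le\int_0^{2\sin^2\beta}\big(\sqrt{2-t}-\kappa\sqrt t\big)^2dt .$$
Expand the square and substitute $t=1-\cos\psi$ in the cross term. The last integral equals
$$4\sin^2\beta+2\sin^2\beta\cos2\beta-2\cot\beta\,\Big(\beta-\frac{\sin4\beta}{4}\Big)=2-2\beta\cot\beta .\qquad∎$$

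## 5. Proof of Theorem 5

After complex conjugation if necessary, write $\lambda=a-ib$ with $b\ge0$. Fix $\beta\in(0,\pi)$ and put $u(\theta)=-e^{i(\theta+\beta)}$. For $y\in\Gamma$ define, using (5),
$$V(y)=\oint\langle u(\theta),y-x(\theta)\rangle_+\,\rho=\oint\big(-h_y'\sin\beta-h_y\cos\beta\big)_+\,\rho .$$
With $\beta^*=\min(\beta,\pi-\beta)$, we claim that
$$V(y)\le MH(\beta)-(M-2\pi)H(\beta^*)\qquad(y\in\Gamma).\tag{7}$$
For $\beta\le\pi/2$ this is Lemma 9. For $\beta>\pi/2$, use $t_+=t+(-t)_+$, then (6), then Lemma 9 at the angle $\pi-\beta$. This gives
$$V(y)\le-M\cos\beta+2\pi H(\pi-\beta),$$
which is (7) because $H(\pi-\beta)=H(\beta)+\cos\beta$.

**The inclusion.** By Lemma 6, we may apply (3) with $x=x(\theta)$ and $u=u(\theta)$ for almost every $\theta$ with $\rho(\theta)>0$. Multiply by $\rho$ and integrate. By (6), the left side becomes $-M\operatorname{Re}(e^{-i\beta}\lambda)$. Since $X\subseteq\Gamma$, inequality (7) gives
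$$M\,(b\sin\beta-a\cos\beta)\ \le\ \int V\,d\mu\ \le\ MH(\beta)-(M-2\pi)H(\beta^*).\tag{8}$$
By Lemma 8, $b\sin\beta-a\cos\beta\le H(\beta)$. This holds for all $\beta\in(0,\pi)$, so $\lambda\in C$ by (2).

**The equality case.** Suppose $\lambda\in\partial C\setminus\mathbb R$. Choose $\beta\in(0,\pi)$ with $b\sin\beta-a\cos\beta=H(\beta)$. Then $M=2\pi$, and both inequalities in (8) are equalities. By Lemma 8, $Y=D(z_0,1)$ for some $z_0$. Hence $\Gamma=Y$, $\rho=1$ and $x(\theta)=z_0-e^{i\theta}$.

The convex function $V$ is at most $2\pi H(\beta)$ on $Y$, and
$$V(z_0)=2\pi(-\cos\beta)_+<2\pi H(\beta).$$
So $V<2\pi H(\beta)$ throughout the interior of $Y$. Equality in (8) therefore forces $\mu$ to be carried by the circle $\partial Y$. We regard $\mu$ as a measure in the angle $\psi$, where $y=z_0+e^{i\psi}$.

Equality in (8) also shows that, for almost every $\varphi$, (3) is an equality at $x=z_0+e^{i\varphi}$ and $u=e^{i(\varphi+\beta)}$. This $u$ then minimizes the nonnegative function
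$$u\mapsto\int\langle u,y-x\rangle_+\,d\mu(y)+\langle u,\lambda x\rangle .$$
The function is differentiable there unless $\varphi+2\beta$ is an atom of $\mu$. So its gradient vanishes for almost every $\varphi$. After division by $e^{i\varphi}$, this says
$$\int_{\psi-\varphi\in(0,2\beta)\ (\mathrm{mod}\ 2\pi)}\big(e^{i(\psi-\varphi)}-1\big)\,d\mu(\psi)=-\lambda-\lambda z_0e^{-i\varphi}.\tag{9}$$
Multiply by $e^{-il\varphi}$, where $l\ge1$ is an integer, and integrate over $\varphi$. We obtain
$$2e^{il\beta}\Big(e^{i\beta}\,\frac{\sin(l+1)\beta}{l+1}-\frac{\sin l\beta}{l}\Big)\int e^{-il\psi}\,d\mu(\psi)=0 .$$
The bracket is nonzero, because $e^{i\beta}$ is not real and the two sines cannot both vanish. Hence all nonconstant Fourier coefficients of $\mu$ vanish, and $\mu$ is uniform. The left side of (9) is now constant, so $z_0=0$. ∎

## 6. Proofs of Theorems 1 and 2 and Corollary 3

**Proof of Theorem 2.** Write $Lf=mf-Tf$, where $m(s)=\int w(s,t)\,dP(t)\in[0,1]$ and $T$ is the integral operator with kernel $w$. The operator $T$ is Hilbert–Schmidt, hence compact.

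Let $\lambda$ be a spectral point outside $[0,1]$. By the Fredholm alternative it is an eigenvalue. Any eigenfunction $f=Tf/(m-\lambda)$ is bounded, so its distribution $\mu$ has compact support different from $\{0\}$.

For almost every $s$,
$$-\lambda f(s)=\int w(s,t)\big(f(t)-f(s)\big)\,dP(t).$$
Since $0\le w\le1$, this gives (3) for $\mu$-almost every $x$ and all $u$. By continuity, (3) holds on the whole support. Now apply Theorem 5. Spectral points in $[0,1]$ lie in $C$ trivially. ∎

**Proof of Theorem 1.** Apply Theorem 2 with the uniform measure on $\{1,\dots,n\}$ and kernel $nw_{jk}$. An eigenvector takes only finitely many values, so
$$\Lambda_n\subseteq\operatorname{int}C\cup\{0,1\}.$$

For $0\le\beta\le\pi$, the support function of $S_n$ in the directions $-\cos\beta\pm i\sin\beta$ is
$$H_n(\beta)=\frac1n\sum_{l=0}^{n-1}\Big(\cos\Big(\frac{2\pi l}n-\beta\Big)-\cos\beta\Big)_+ .$$
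At $\beta=k\pi/n$, summing the terms with $0\le l<k$ gives
$$H_n(\beta)=\frac1n\Big(\sin\beta\cot\frac\pi n-k\cos\beta\Big)=H(\beta)-\varepsilon_n\sin\beta .$$
Between consecutive multiples of $\pi/n$, the function $H_n$ is a linear combination of $\sin\beta$ and $\cos\beta$. Thus $f=H-H_n-\varepsilon_n\sin\beta$ vanishes at the multiples of $\pi/n$ and satisfies $f''+f=\frac2\pi\sin\beta\ge0$ between them. By (MP), $H\le H_n+\varepsilon_n\sin\beta$ on $[0,\pi]$. Comparing support functions, we get
$$C\subseteq S_n+i[-\varepsilon_n,\varepsilon_n].$$

The same comparison shows that $z\in S_n$ whenever $D(z,\varepsilon_n)\subseteq C$. Since $S_n\subseteq\Lambda_n$, every interior point of $C$ belongs to $\Lambda_n$ for all large $n$. Also $0,1\in S_n$. This proves the formula for the union.

The inclusions give $d_H(\Lambda_n,C)\le\varepsilon_n$. By (1), the point $\frac12+\frac i\pi\in C$ is at distance at least $\varepsilon_{2n}$ from $\Lambda_n$. ∎

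**Proof of Corollary 3.** (a) We may assume $R>0$. Give vertex $k$ the mass $p_k=R^{-1}\max_{j\ne k}w_{jk}$. If $p_k=0$, then column $k$ of $L$ vanishes off the diagonal and contributes an eigenvalue in $[0,R]$. On the remaining vertices, Theorem 2 applies to $L/R$ with kernel $w_{jk}/(Rp_k)$.

At the boundary point $a\pm ib$ of $C$ with parameter $\beta$,
$$a=\frac2\pi\int_0^\beta\sin^2t\,dt\ \ge\ \frac2\pi\int_0^\beta\sin^2t\cos t\,dt=\frac{2}{3\pi}(\pi b)^{3/2}.$$
This gives the stated inequality. The ratio of the two sides tends to $1$ as $\beta\to0$. Standardized Laplacians have $R\le1$, so Theorem 1 shows that the constant cannot be reduced.

(b) Let $\ell_k=\min_{j\ne k}m_{jk}$, and let $L$ be the Laplacian with weights $m_{jk}-\ell_k$. Its parameter $R$ equals $\alpha_1-\alpha_0$. On the quotient of $\mathbb C^n$ by the constant vectors, $(m_{jk})$ acts as $\alpha_1I-L$. Now use (a) and the symmetry $C=1-C$. ∎

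## 7. Proof of Theorem 4

For even $n$, the value $\frac1n\cot\frac\pi n$ is attained in $S_n$. Suppose that it is exceeded for infinitely many even $n=2K$. All limits below are taken along these $n$, and all $o(\cdot)$ terms are uniform in the indices.

Choose such an eigenvalue $\lambda$ and write $n\lambda=A-iB$ with $B>\cot(\pi/n)$. By Theorem 1, $0\le A\le n$ and $\lambda\to\frac12-\frac i\pi$. Let $x$ be an eigenvector, normalized by $\sum_j|x_j|=n$. Define
$$G(z,e)=\sum_{j=1}^n\big(e\wedge(x_j-z)\big)_++A\,(e\wedge z)-B\langle e,z\rangle .$$
Condition (3) with $u=ie$ says that
$$G(x_k,e)\ge0\qquad\text{for all $k$ and all }e\in\mathbb C.\tag{10}$$

We use the following elementary facts. The polygon $\sum_{j=1}^N[0,v_j]$ has at most $2N$ sides. Its perimeter is $2\sum_j|v_j|$ and its area is $\sum_{j<k}|v_j\wedge v_k|$.

**Step 1: the eigenvector is close to a regular polygon.** Sum (10) over $k$ with $e=x_k$, and apply the isoperimetric inequality:
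$$B\sum_k|x_k|^2\le\sum_{j<k}|x_j\wedge x_k|\le\frac{n^2}{\pi}.$$
Hence
$$\sum_k(|x_k|-1)^2\le\frac{n^2}\pi\tan\frac\pi n-n=O(1/n),$$
so $|x_k|\to1$ uniformly.

Let $\mu$ be any subsequential weak limit of the measures $\frac1n\sum_k\delta_{x_k}$. It is carried by the unit circle. Each point of its support is a limit of points $x_k$, so (3) passes to the limit. Thus $\frac12-\frac i\pi$ is admissible for $\mu$, and $\mu$ is uniform by Theorem 5.

Relabel the points so that $x_j=|x_j|e^{i\varphi_j}$ with $0\le\varphi_1\le\dots\le\varphi_n<2\pi$. Extend the labelling by $x_{j+n}=x_j$ and $\varphi_{j+n}=\varphi_j+2\pi$. Convergence to the uniform measure gives
$$\varphi_j=\frac{2\pi j}n+o(1),\qquad x_j=\omega^j+o(1),\qquad\text{where }\omega=e^{2\pi i/n}.$$

**Step 2: pairing opposite points.** Put
$$d_k=x_k-x_{k+K}=2\omega^k+o(1),\qquad G_k=G(x_k,d_k)\ge0,$$
$$t_{kj}=d_k\wedge(x_j-x_k)=2\sin\frac{2\pi(j-k)}n+o(1),\qquad\sigma_{kj}=\operatorname{sgn}\sin\frac{2\pi(j-k)}n .$$
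Since $d_{k+K}=-d_k$ and $t_{k+K,j}=-t_{kj}$, we have
$$G_k+G_{k+K}=\sum_{j=1}^n|t_{kj}|-B|d_k|^2 .$$
Also $t_{kj}=0$ whenever $\sigma_{kj}=0$, and
$$\sum_{j=1}^n\sigma_{kj}t_{kj}=\sum_{j=k+1}^{k+K-1}d_k\wedge d_j\le\sum_{j=1}^K|d_k\wedge d_j| .$$

Call $(k,j)$ *bad* if $\sigma_{kj}t_{kj}<0$. Let $E$ be the sum of $|t_{kj}|$ over all bad pairs with $1\le k\le K$ and $1\le j\le n$. Summing over $1\le k\le K$ gives
$$\sum_{k=1}^nG_k\le\sum_{j,k=1}^K|d_k\wedge d_j|-B\sum_{k=1}^K|d_k|^2+2E.\tag{11}$$

**Step 3: bad pairs force slack in (10).** Let $(k,j)$ be bad. Then $\sin(2\pi(j-k)/n)=o(1)$. Replacing $k$ by $k+K$ preserves both badness and $|t_{kj}|$. Making this replacement if necessary, and choosing suitable representatives modulo $n$, we may assume $j-k=o(n)$.

Put $v=x_j-x_k$, which is nonzero. The ordering of the arguments gives $\sigma_{kj}\,(x_k\wedge v)\ge0$, whereas badness gives $\sigma_{kj}\,(d_k\wedge v)<0$. So $v$ is parallel to some vector on the segment $[x_k,d_k/2]$. Therefore
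$$v/|v|=\pm\omega^k+o(1)\qquad\text{and}\qquad|t_{kj}|=o(|v|).$$

Name the two indices $\{p,l\}=\{j,k\}$ so that $(x_l-x_p)/|v|=d_p/2+o(1)$. By (10) at $x_l$,
$$
\begin{aligned}
G_p&\ge G(x_p,d_p)-G(x_l,d_p)\\
&\ge B\langle d_p,x_l-x_p\rangle-(n+A)\,|d_p\wedge(x_l-x_p)|\\
&\ge\Big(\frac2\pi-o(1)\Big)n|v| .
\end{aligned}
$$
It follows that $|t_{kj}|\le o(1/n)\,(G_j+G_k)$.

Distinct pairs counted in $E$ remain distinct after the replacement of $k$. Each index occurs in at most $2n$ ordered pairs. Hence $E\le o(1)\sum_{k=1}^nG_k$.

**Step 4: conclusion.** For large $n$ we have $2E\le\sum_{k=1}^nG_k$. Then (11) gives
$$B\sum_{k=1}^K|d_k|^2\le2\operatorname{Area}(Z),\qquad Z=\sum_{k=1}^K[0,d_k].$$
The polygon $Z$ has at most $n$ sides. The isoperimetric inequality for $n$-gons and the Cauchy–Schwarz inequality yield
$$2\operatorname{Area}(Z)\le\frac{\cot(\pi/n)}{2n}\Big(2\sum_{k=1}^K|d_k|\Big)^2\le\cot\frac\pi n\,\sum_{k=1}^K|d_k|^2 .$$
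Thus $B\le\cot(\pi/n)$, a contradiction. This proves the formula for the maximum.

The horizontal edges of $S_n$ attain this maximum, so they lie on $\partial\Lambda_n$. The point $\frac12+\frac i\pi$ is at distance at least $\varepsilon_n$ from $\Lambda_n$, so Theorem 1 gives $d_H(\Lambda_n,C)=\varepsilon_n$. ∎

## 8. What remains open

We do not determine the exact boundary of $\Lambda_n$ for a fixed $n\ge5$. Theorem 1 gives $d_H(\Lambda_n,S_n)=O(n^{-2})$, while the computations in [4] suggest order $n^{-3}$. The proof of Theorem 4 uses compactness and gives no explicit threshold, so finitely many even orders remain undecided.
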